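\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{^{\mathsf T}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal packings of subspaces for the spectral distance]{Optimal packings of subspaces for the spectral distance beyond the Welch bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

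\begin{abstract}
We consider the problem of placing $N$ subspaces of dimension $k$ in $\R^n$ so that the smallest principal angle between two of them is as large as possible. For $n=2k$ we solve it for every $k$ and every $N\leq 2\rho(k)+2$, where $\rho$ is the Hurwitz--Radon function. For general $n$ we prove a linear programming bound in one variable. It yields infinite families of optimal packings that do not attain the Welch bound, and we show that its sharp cases of strength at least three come from Hopf fibrations. For small angles, the largest packings have order $\theta^{-(n-k)}$. We find the exact constant for six Grassmannians with $k\geq2$, and we prove that for $n-k=24$ the constant of the Leech lattice is attained if $k\in\{2,4\}$ but not if $k\geq 9$.
\end{abstract}

\maketitle

\section{Introduction}

Packing problems in Grassmann manifolds arise in coding theory, wireless communication and block-sparse recovery. In several of these applications every vector of one subspace must be far from every other subspace, so the relevant quantity is the smallest principal angle. Equivalently, one packs congruent tubes around great subspheres of a round sphere. In this paper we determine optimal packings of this kind in ranges where the classical bound is not attained.

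\subsection{The Grassmann manifold}

Throughout the paper, $1\leq k\leq n/2$ and $m=n-k$. We write $\Gr_{k,n}$ for the set of $k$-dimensional linear subspaces of $\R^n$. For $P\in\Gr_{k,n}$, let $\Pi_P$ be the orthogonal projection onto $P$, let $S(P)$ be the unit sphere of $P$, and let $\sigma_P$ be the uniform probability measure on $S(P)$.

The \emph{principal angles} $0\leq\theta_1\leq\dots\leq\theta_k\leq\pi/2$ between $P$ and $Q$ are defined by requiring that the numbers $\cos^2\theta_i$ be the eigenvalues of $\Pi_P\Pi_Q\Pi_P$ on $P$. Thus the function
\[
s(x,Q)=|\Pi_Qx|^2=1-\dist(x,Q)^2,\qquad x\in S^{n-1},
\]
maps $S(P)$ onto $[\cos^2\theta_k,\cos^2\theta_1]$. The number $\sin\theta_1$ is called the \emph{spectral distance} between $P$ and $Q$, although it is not a metric when $k\geq2$. It vanishes identically if $k>n/2$, which explains our assumption on $k$. The subspaces are \emph{isoclinic} if $\theta_1=\theta_k$, that is, if $\Pi_P\Pi_Q\Pi_P$ is a multiple of $\Pi_P$.

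\subsection{Packings on the Grassmann manifold}

For $0<\theta\leq\pi/2$, a \emph{$\theta$-packing} is a subset of $\Gr_{k,n}$ in which $\theta_1(P,Q)\geq\theta$ for all distinct members $P,Q$. Let $N_{k,n}(\theta)$ be the largest size of a $\theta$-packing, and let $\Theta_{k,n}(N)$ be the largest $\theta$ for which there is a $\theta$-packing of size $N$.

The numerical study of Grassmannian packings was begun by Conway, Hardin and Sloane \cite{CHS}. The problem of finding $\Theta_{k,n}(N)$ was investigated by Dhillon, Heath, Strohmer and Tropp \cite{DHST}, who obtained the \emph{Welch bound}
\begin{equation}\label{eq:welch}
\cos^2\Theta_{k,n}(N)\geq\frac{Nk-n}{n(N-1)}.
\end{equation}
Equality requires an equi-isoclinic tight fusion frame. Such configurations go back to Lemmens and Seidel \cite{LS}; see \cite{FGI,FIJM} for recent constructions. In particular, for $n=2k$ they exist precisely when $N\leq\rho(k)+2$, with $\rho$ as defined below \cite{FGI}. As far as we know, for $k\geq2$ and $Nk>n$ the value of $\Theta_{k,n}(N)$ had been determined only when \eqref{eq:welch} is an equality.

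For the chordal distance, Bachoc \cite{Bac} obtained stronger bounds by linear programming with zonal polynomials in all $k$ principal angles. For lines over $\R$, $\C$ and $\mathbb H$, the method is due to Delsarte, Goethals and Seidel \cite{DGS}, and its sharp cases were studied by Levenshtein \cite{Lev} and by Cohn and Kumar \cite{CK}. The closest Euclidean result is the theorem of Bezdek and Kuperberg \cite{BK} that packings of $\R^3$ by congruent infinite circular cylinders have density at most $\pi/\sqrt{12}$.

\subsection{Hurwitz--Radon numbers and Hopf fibrations}

If $k$ is an odd multiple of $2^{4a+b}$, with $0\leq b\leq3$, then $\rho(k)=8a+2^b$.

\begin{theorem}[Hurwitz--Radon; Adams--Lax--Phillips, see \cite{Ada,ALP}]\label{thm:HR}
\leavevmode
\begin{enumerate}
\item There is a linear map $B\colon\R^r\to\R^{k\times k}$ such that $B(u)$ is orthogonal for every unit vector $u$ if and only if $r\leq\rho(k)$.
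\item A linear space of real symmetric $2k\times2k$ matrices whose nonzero elements are invertible has dimension at most $\rho(k)+1$.
\end{enumerate}
\end{theorem}

We call $(k,n)$ a \emph{Hopf pair} if $k\in\{1,2,4\}$ and $k$ divides $n$, or if $(k,n)=(8,16)$. The associated \emph{Hopf family} consists of the real, complex, quaternionic or octonionic lines of $\R^n$, regarded as real $k$-planes. Its members are pairwise isoclinic, and their unit spheres are the fibers of a Riemannian submersion, the Hopf fibration. The angle between two members is the Riemannian distance in the base. This base has dimension $m$ and volume
\[
V_{k,n}=\frac{\vol(S^{n-1})}{\vol(S^{k-1})}=\frac{\pi^{m/2}\,\Gamma(k/2)}{\Gamma(n/2)}.
\]
We use the notation $V_{k,n}$ for all pairs $(k,n)$. A \emph{Hopf packing} is the image of a subset of a Hopf family under an element of $\operatorname{O}(n)$.

\begin{theorem}[\cite{Esc,Ran}]\label{thm:parallel}
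Suppose that $S^{n-1}$ is smoothly fibered by the unit spheres of pairwise isoclinic $k$-planes. Then $(k,n)$ is a Hopf pair, and the fibration is congruent to the Hopf fibration.
\end{theorem}

\subsection{Jacobi polynomials and auxiliary functions}

If $x$ is uniform on $S^{n-1}$, the law of $s(x,Q)$ is the probability measure $\beta$ on $[0,1]$ with density proportional to $s^{k/2-1}(1-s)^{m/2-1}$. Its moments are
\[
\mu_r=\frac{(k/2)_r}{(n/2)_r},\qquad (a)_r=a(a+1)\cdots(a+r-1).
\]
Let $p_0,p_1,\dots$ be the orthogonal polynomials of $\beta$, normalized by $p_l(1)=1$, and let $h_l=(\int p_l^2\dd\beta)^{-1}$.

Following Cohn and Elkies \cite{CE}, we call a real radial Schwartz function $f$ on $\R^m$ \emph{admissible} if $f(x)\leq0$ for $|x|\geq1$, $\hat f\geq0$, and $\hat f(0)>0$. Let
\[
\lambda_2=2/\sqrt3,\qquad \lambda_8=2^4,\qquad \lambda_{24}=2^{24}.
\]
These are the numbers of points per unit volume in the triangular, $E_8$ and Leech lattices, scaled to have minimal distance one.

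\begin{theorem}[\cite{Via,CKMRV1,OAI}]\label{thm:magic}
For $m\in\{2,8,24\}$ there is an admissible function $f$ on $\R^m$ with $f(0)/\hat f(0)=\lambda_m$. For $m=24$, the radii $r\geq1$ at which $f$ vanishes form a locally finite set.
\end{theorem}

The case $m=2$ is from the recent preprint \cite{OAI}. We use it only for the pair $(2,4)$ in Theorem~\ref{thm:asymptotic}.

\subsection{Notation}

The Fourier transform is $\hat f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}\dd x$, and we view radial functions as functions of the radius. The letters $c$ and $C$ denote positive constants that depend only on $k$ and $n$ and may change between occurrences.

\section{Main results}

Our first result extends Rankin's solution of the packing problem for few points on a sphere \cite{Rank} to half-dimensional subspaces. The first line of \eqref{eq:rankin} was known \cite{LS,FGI}, and the second is new.

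\begin{theorem}\label{thm:rankin}
For every $k\geq1$,
\begin{equation}\label{eq:rankin}
\Theta_{k,2k}(N)=
\begin{cases}
\frac12\arccos\bigl(-\frac1{N-1}\bigr), & 2\leq N\leq\rho(k)+2,\\[2pt]
\pi/4, & \rho(k)+3\leq N\leq2\rho(k)+2.
\end{cases}
\end{equation}
Moreover, for every $\theta>\pi/4$,
\[
N_{k,2k}(\theta)=\min\bigl\{\rho(k)+2,\ \lfloor1-1/\cos2\theta\rfloor\bigr\}.
\]
\end{theorem}

For example, if $k$ is odd, then among any four $k$-planes in $\R^{2k}$ there are two whose smallest principal angle is at most $\pi/4$, however large $k$ is.

For general $n$, we use linear programming. Although the relative position of two subspaces depends on $k$ angles, the resulting bound involves a single variable.

\begin{theorem}\label{thm:LP}
Let $f=\sum_lf_lp_l$ be a polynomial with $f_0>0$, $f_l\geq0$ for all $l$, and $f\leq0$ on $[0,\cos^2\theta]$. Then
\[
N_{k,n}(\theta)\leq f(1)/f_0.
\]
In particular, if $r\geq0$ is an integer and $\cos^2\theta<\frac{k+2r}{n+2r}$, then
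\begin{equation}\label{eq:power}
N_{k,n}(\theta)\leq\frac{(n/2)_r}{(k/2)_r}\cdot\frac{\sin^2\theta}{\frac{k+2r}{n+2r}-\cos^2\theta}.
\end{equation}
\end{theorem}

The case $r=0$ is \eqref{eq:welch}. For a Hopf pair, the $p_l$ are the zonal polynomials of the corresponding projective space. Hence every Delsarte bound for complex or quaternionic lines, including those of Levenshtein, holds for arbitrary real subspaces of dimension two or four, respectively.

\begin{corollary}\label{cor:table}
For each row of Table~\ref{tab}, we have $N_{k,n}(\theta)=N$ and $\Theta_{k,n}(N)=\theta$.
\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{ccccl}
\toprule
$k$ & $n$ & $N$ & $\cos^2\theta$ & Configuration\\
\midrule
$2$ & $2q$ & $q(q+1)$ & $1/q$ & unbiased bases of $\C^q$, $q$ a prime power \cite{WF}\\
$4$ & $4d$ & $d(2d+1)$ & $1/d$ & unbiased bases of $\mathbb H^d$, $d=2^{2j+1}$ \cite{Kan}\\
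$2$ & $10$ & $45$ & $1/4$ & lines in $\C^5$\\
$2$ & $56$ & $4060$ & $1/16$ & lines in $\C^{28}$\\
\midrule
$2$ & $8$ & $40$ & $1/3$ & lines in $\C^4$\\
$2$ & $12$ & $126$ & $1/4$ & lines in $\C^6$\\
$4$ & $20$ & $165$ & $1/4$ & lines in $\mathbb H^5$\\
$2$ & $4$ & $12$ & $(5+\sqrt5)/10$ & icosahedron in $\C\mathbb P^1$\\
\bottomrule
\end{tabular}
\medskip
\caption{Optimal packings. For the six sporadic configurations, see \cite{Hog,Lev,CK}.}\label{tab}
\end{table}

Equality in Theorem~\ref{thm:LP} can force a complex, quaternionic or octonionic structure that is not present in the statement of the problem.

\begin{theorem}\label{thm:rigidity}
Let $f$ be as in Theorem~\ref{thm:LP}, with $f_1,f_2,f_3>0$. If a $\theta$-packing has $f(1)/f_0$ members, then $(k,n)$ is a Hopf pair and the packing is a Hopf packing. This applies to every packing attaining \eqref{eq:power} with $r\geq2$, and to every optimal packing with the parameters in the last four rows of Table~\ref{tab}.
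\end{theorem}

The remaining results concern small angles.

\begin{theorem}\label{thm:asymptotic}
For all $k$ and $n$ we have $c\,\theta^{-m}\leq N_{k,n}(\theta)\leq C\theta^{-m}$, and every admissible function $f$ on $\R^m$ satisfies
\begin{equation}\label{eq:CE}
\limsup_{\theta\to0}\theta^mN_{k,n}(\theta)\leq V_{k,n}\,\frac{f(0)}{\hat f(0)}.
\end{equation}
If $(k,n)$ is a Hopf pair and $m\in\{2,8,24\}$, then $\theta^mN_{k,n}(\theta)\to\lambda_mV_{k,n}$. For $k\geq2$, these limits are as follows:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
(k,n)&(2,4)&(2,10)&(4,12)&(8,16)&(2,26)&(4,28)\\ \hline
\text{limit}&\frac{2\pi}{\sqrt3}&\frac{2\pi^4}{3}&\frac{2\pi^4}{15}&\frac{2\pi^4}{105}&\frac{2^{24}\pi^{12}}{12!}&\frac{2^{24}\pi^{12}}{13!}
\end{array}
\]
\end{theorem}

In these six cases, the densest packings of $S^{n-1}$ by thin tubes around great $(k-1)$-spheres have, in the limit, the density of the best sphere packing of $\R^m$. One might expect the limiting density to depend only on the codimension $m$. Our last result shows that it does not.

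\begin{theorem}\label{thm:gap}
If $n-k=24$ and $9\leq k\leq24$, then
\[
\limsup_{\theta\to0}\theta^{24}N_{k,n}(\theta)<\lambda_{24}V_{k,n}.
\]
\end{theorem}

\begin{remark}
We do not determine the asymptotic constant for any other pair with $k\geq2$. We also do not determine $N_{k,2k}(\pi/4)$ for $k\notin\{1,2,4,8\}$. For those $k$, Theorems~\ref{thm:rankin} and~\ref{thm:rigidity}, together with \eqref{eq:power} for $r=2$, place it between $2\rho(k)+2$ and $2k+1$.
\end{remark}

\subsection{Structure of the paper}

Section~\ref{sec:half} contains the proof of Theorem~\ref{thm:rankin}. Theorem~\ref{thm:LP} and Corollary~\ref{cor:table} are proved in Section~\ref{sec:LP}, and Theorem~\ref{thm:rigidity} in Section~\ref{sec:rigidity}. The upper and lower bounds of Theorem~\ref{thm:asymptotic} occupy Sections~\ref{sec:upper} and~\ref{sec:lower}, and Theorem~\ref{thm:gap} is proved in Section~\ref{sec:gap}. Appendix~\ref{app} records the facts about Jacobi polynomials that we need.

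\section{Packings of half-dimensional subspaces}\label{sec:half}

For $P\in\Gr_{k,2k}$, let $R_P=2\Pi_P-I$, a symmetric orthogonal matrix. The idea is to apply Rankin's argument to the vectors $R_Px$ for every $x$ at once.

\begin{lemma}\label{lem:anticommutator}
For $P,Q\in\Gr_{k,2k}$, the eigenvalues of $\frac12(R_PR_Q+R_QR_P)$ are the numbers $\cos2\theta_i(P,Q)$, each repeated twice.
\end{lemma}

\begin{proof}
The matrix equals $I-2(\Pi_P-\Pi_Q)^2$. By the CS decomposition, the $2k$ singular values of $\Pi_P-\Pi_Q$ are the numbers $\sin\theta_i$, each repeated twice.
\end{proof}

\begin{lemma}[see \cite{Rank}]\label{lem:obtuse}
If $\langle v_i,v_j\rangle<0$ for $1\leq i<j\leq N$, then $v_1,\dots,v_{N-1}$ are linearly independent.
\end{lemma}

\begin{proof}
Write a linear relation as $w=\sum_{i\in I}a_iv_i=\sum_{j\in J}a_jv_j$, with $I,J\subset\{1,\dots,N-1\}$ disjoint and all coefficients positive. Then $|w|^2=\sum_{i\in I,j\in J} a_ia_j\langle v_i,v_j\rangle\leq0$, so $w=0$. Taking the inner product with $v_N$ shows that $I$ and $J$ are empty.
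\end{proof}

\subsection{Proof of Theorem \ref{thm:rankin}}

Let $\{P_1,\dots,P_N\}$ be a $\theta$-packing, and write $R_i=R_{P_i}$. By Lemma~\ref{lem:anticommutator},
\[
\langle R_ix,R_jx\rangle\leq\cos2\theta\qquad\text{for all unit vectors $x$ and all $i\neq j$}.
\]
Hence $0\leq|\sum_iR_ix|^2\leq N+N(N-1)\cos2\theta$, which gives $\cos2\theta\geq-1/(N-1)$.

Suppose that $\theta>\pi/4$. By Lemma~\ref{lem:obtuse}, the vectors $R_1x,\dots,R_{N-1}x$ are linearly independent for every $x\neq0$. Therefore every nontrivial linear combination of the symmetric matrices $R_1,\dots,R_{N-1}$ is invertible. Theorem~\ref{thm:HR}(2) now gives $N\leq\rho(k)+2$. This proves all the upper bounds.

For the constructions, take $B$ as in Theorem~\ref{thm:HR}(1), with $r=\rho(k)$. For a unit vector $w=(t,u)\in\R\times\R^{\rho(k)}$, the matrix
\[
R(w)=\begin{pmatrix}tI&B(u)\T\\ B(u)&-tI\end{pmatrix}
\]
is symmetric and traceless, and its square is $I$. So it equals $R_{P(w)}$ for some $P(w)\in\Gr_{k,2k}$. Polarization gives $R(w)R(w')+R(w')R(w)=2\langle w,w'\rangle I$. By Lemma~\ref{lem:anticommutator}, all principal angles between $P(w)$ and $P(w')$ equal $\frac12\arccos\langle w,w'\rangle$. The unit sphere of $\R^{\rho(k)+1}$ contains a regular simplex with $N$ vertices for each $N\leq\rho(k)+2$, and a cross-polytope with $2\rho(k)+2$ vertices. These give the required packings.\qed

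\section{Linear programming bounds}\label{sec:LP}

For $P\in\Gr_{k,n}$, define $u_{l,P}(x)=p_l(s(x,P))$ on $S^{n-1}$. The following lemma belongs to the classical harmonic analysis of Grassmannians \cite{JC}. The same polynomials were used by Bachoc and Ehler \cite{BE} in their study of tight $p$-fusion frames. We include a proof.

\begin{lemma}\label{lem:positive}
For $P,Q\in\Gr_{k,n}$,
\[
\int_{S(P)}p_l(s(x,Q))\dd\sigma_P(x)=h_l\langle u_{l,P},u_{l,Q}\rangle,
\]
where the inner product is taken with respect to the uniform probability measure on $S^{n-1}$.
\end{lemma}

\begin{proof}
Let $G=\operatorname{O}(P)\times\operatorname{O}(P^\perp)$. On the sphere, the $G$-average of a polynomial of degree at most $j$ is a polynomial of degree at most $j/2$ in $s(x,P)$. Hence $u_{l,P}$ is orthogonal to all polynomials of degree less than $2l$, and so it is a spherical harmonic of degree $2l$. For the same reason, every $G$-invariant spherical harmonic of degree $2l$ is a multiple of $u_{l,P}$.

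In particular, the $G$-average of $u_{l,Q}$ equals $a\,u_{l,P}$ for some $a\in\R$. Evaluating at a point of $S(P)$ shows that $a$ is the integral in the statement. Taking the inner product with $u_{l,P}$ gives $\langle u_{l,P},u_{l,Q}\rangle=a/h_l$.
\end{proof}

For a configuration $\{P_1,\dots,P_N\}$, it follows that
\begin{equation}\label{eq:moments}
S_l:=\frac1N\sum_{i,j=1}^N\int_{S(P_i)}p_l(s(x,P_j))\dd\sigma_{P_i}(x)=\frac{h_l}{N}\Bigl\|\sum_{i=1}^Nu_{l,P_i}\Bigr\|^2\geq0,
\end{equation}
and $S_0=N$.

\subsection{Proof of Theorem \ref{thm:LP}}

In a $\theta$-packing, $s(x,P_j)\leq\cos^2\theta$ for every $x\in S(P_i)$ and every $j\neq i$. Therefore
\begin{equation}\label{eq:LP}
Nf_0\leq\sum_lf_lS_l=f(1)+\frac1N\sum_{i\neq j}\int_{S(P_i)}f(s(x,P_j))\dd\sigma_{P_i}(x)\leq f(1).
\end{equation}
To obtain \eqref{eq:power}, take $f(s)=s^r(s-\cos^2\theta)$. Since $\mu_{r+1}/\mu_r=\frac{k+2r}{n+2r}$, we have $f_0=\mu_{r+1}-\mu_r\cos^2\theta>0$. The numbers $\gamma_{M,l}$ of Appendix~\ref{app} are nondecreasing in $M$, so Lemma~\ref{lem:jacobi} gives, for $0\leq l\leq r+1$,
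\begin{equation}\label{eq:coefficients}
f_l=h_l\bigl(\mu_{r+1}\gamma_{r+1,l}-\mu_r\gamma_{r,l}\cos^2\theta\bigr)\geq h_l\gamma_{r+1,l}f_0>0.
\end{equation}
Finally, $f(1)/f_0$ is the right-hand side of \eqref{eq:power}.\qed

\subsection{Proof of Corollary \ref{cor:table}}

Each configuration in the table, regarded as a set of real subspaces, is a $\theta$-packing of size $N$. The right-hand side of \eqref{eq:power} equals $N$ with $r=1$ in the first four rows, and with $r=2$ in the next three.

In the last row, the $p_l$ are the Legendre polynomials in $t=2s-1$. Put $u=1/\sqrt5$ and $f=(t+1)^2(t+u)^2(t-u)$. The coefficients $f_0,\dots,f_5$ are
\[
\frac{4(1+u)}{15},\quad\frac{124}{175}+\frac{4u}5,\quad\frac{92+116u}{105},\quad\frac{172}{225}+\frac{4u}5,\quad\frac{8(2+u)}{35},\quad\frac8{63}.
\]
All are positive, and $f(1)/f_0=12$. Thus $N_{k,n}(\theta)=N$ in every row.

It remains to exclude packings of size $N$ with a larger angle. In the first seven rows, this follows because the right-hand side of \eqref{eq:power} is strictly increasing in $\cos^2\theta$. In the last row, such a packing would still give equality in \eqref{eq:LP}. All values $s(x,P_j)$ with $x\in S(P_i)$ and $i\neq j$ would then be zeros of $f$ smaller than $\cos^2\theta$. These zeros are less than $1/2$, so Theorem~\ref{thm:rankin} would give $N\leq4$.\qed

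\section{Rigidity of sharp packings}\label{sec:rigidity}

Let $\{P_1,\dots,P_N\}$ satisfy the hypotheses of Theorem~\ref{thm:rigidity}. Write $\Pi_i=\Pi_{P_i}$ and $q_i(x)=\langle\Pi_ix,x\rangle$, and let $\J$ be the real span of the matrices $\Pi_i$.

Both inequalities in \eqref{eq:LP} are equalities. By the second, $q_j$ takes finitely many values on $S(P_i)$, so the subspaces are pairwise isoclinic. Thus there are linear forms $\ell_i$ on $\J$ such that
\begin{equation}\label{eq:scalar}
\Pi_iX\Pi_i=\ell_i(X)\Pi_i,\qquad X\in\J.
\end{equation}
By the first equality and \eqref{eq:moments}, we have $\sum_iu_{l,P_i}=0$ for $l=1,2,3$. Hence
\begin{equation}\label{eq:tight}
\sum_{i=1}^Nq_i(x)^r=N\mu_r|x|^{2r},\qquad x\in\R^n,\quad r=1,2,3.
\end{equation}
In the terminology of \cite{BE}, the packing is a tight $3$-fusion frame. The case $r=1$ shows that $I\in\J$. Bachoc and Ehler apply the Laplacian to \eqref{eq:tight}; we apply other second-order operators.

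\begin{lemma}\label{lem:jordan}
The space $\J$ is closed under the product $X\circ Y=\frac12(XY+YX)$.
\end{lemma}

\begin{proof}
By polarization, and since $I\in\J$, it suffices to show that $X^2\in\J$ for traceless $X\in\J$. Let $D=\sum_{a,b}X_{ab}\partial_a\partial_b$. By \eqref{eq:scalar},
\[
Dq_i^r=2r\tr(X\Pi_i)q_i^{r-1}+4r(r-1)\langle X\Pi_ix,\Pi_ix\rangle q_i^{r-2}=2r(k+2r-2)\ell_i(X)q_i^{r-1}.
\]
So $D^2\sum_iq_i^3$ is the quadratic form of an element of $\J$. On the other hand,
\[
D|x|^6=24|x|^2\langle Xx,x\rangle,\qquad D^2|x|^6=48\tr(X^2)|x|^2+192\langle X^2x,x\rangle.
\]
The case $r=3$ of \eqref{eq:tight} now gives $X^2\in\J$.
\end{proof}

\begin{lemma}\label{lem:span}
For every $x\in S(P_1)$, we have $\{(I-\Pi_1)Xx:X\in\J\}=P_1^\perp$.
\end{lemma}

\begin{proof}
Otherwise there is a unit vector $y\in P_1^\perp$ with $\langle\Pi_ix,y\rangle=0$ for all $i$. Then $q_i(x+y)=q_i(x)+q_i(y)$. Applying \eqref{eq:tight} with $r=2$ to $x$, $y$ and $x+y$, we obtain
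\[
\sum_iq_i(x)^2=\sum_iq_i(y)^2=\sum_iq_i(x)q_i(y)=N\mu_2.
\]
Hence $q_i(x)=q_i(y)$ for all $i$. This is impossible, because $q_1(x)=1$ and $q_1(y)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigidity}}

Consider the compact Lie group
\[
K=\{g\in\operatorname{O}(n):g\J g\T=\J\}.
\]
For $X,Y,Z\in\J$, Lemma~\ref{lem:jordan} gives
\[
[[X,Y],Z]=4\bigl(X\circ(Y\circ Z)-Y\circ(X\circ Z)\bigr)\in\J.
\]
So the skew-symmetric matrix $[X,Y]$ belongs to the Lie algebra of $K$.

Let $\mathcal O\subset\Gr_{k,n}$ be the $K$-orbit of $P_1$. Every $P\in\mathcal O$ satisfies $\Pi_P\in\J$ and $\Pi_P\J\Pi_P=\R\Pi_P$. Thus $P$ is isoclinic to every member of $\mathcal O$ and to every $P_j$. Isoclinic subspaces that share a nonzero vector coincide. Hence the map
\[
\{(P,x):P\in\mathcal O,\ x\in S(P)\}\longrightarrow S^{n-1},\qquad(P,x)\longmapsto x,
\]
is injective. The image of its differential at $(P_1,x)$ contains $T_xS(P_1)$ and all the vectors $[X,\Pi_1]x=(I-\Pi_1)Xx$ with $X\in\J$. By Lemma~\ref{lem:span} and $K$-equivariance, the map is a submersion. Its image is then open and compact, so the map is a diffeomorphism onto $S^{n-1}$.

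By Theorem~\ref{thm:parallel}, $\mathcal O$ is congruent to a Hopf family. Each $P_j$ shares a unit vector with some member of $\mathcal O$, and therefore equals it. The last assertion of the theorem follows from \eqref{eq:coefficients} and from the coefficients listed in the proof of Corollary~\ref{cor:table}.\qed

\section{Upper bounds for small angles}\label{sec:upper}

We pass to the limit in \eqref{eq:moments}. Let $\{P_1,\dots,P_N\}$ be a $\theta$-packing, put $\delta=\sin\theta$, and define
\[
\mathcal N(x,R)=\{j:\dist(x,P_j)\leq R\delta\},\qquad x\in S^{n-1}.
\]

\begin{lemma}\label{lem:count}
We have $\#\mathcal N(x,R)\leq CR^m$ for $R\geq1$. In particular, $N\leq C\theta^{-m}$.
\end{lemma}

\begin{proof}
We may assume that $R\leq1/\delta$, so that $R\theta\leq\pi/2$. The open geodesic neighborhoods of radius $\theta/2$ of the spheres $S(P_j)$ are disjoint. If $j\in\mathcal N(x,R)$, then $S(P_j)$ passes within geodesic distance $2R\theta$ of $x$. Its neighborhood therefore meets the cap of radius $4R\theta$ around $x$ in a set of volume at least $c(R\theta)^{k-1}\theta^m$. The cap has volume at most $C(R\theta)^{n-1}$, which proves the first claim. The second is the case $R=1/\delta$.
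\end{proof}

Define two positive measures $\nu_\theta$ and $\omega_\theta$ on $[0,\infty)$ by
\begin{align*}
\int\varphi\dd\nu_\theta&=\frac1N\sum_{i,j=1}^N\int_{S(P_i)}\varphi\Bigl(\frac{\dist(x,P_j)}\delta\Bigr)\dd\sigma_{P_i}(x),\\
\int\varphi\dd\omega_\theta&=\frac{\delta^m}{V_{k,n}}\sum_{l\geq0}h_lS_l\,\varphi\Bigl(\frac{\delta l}\pi\Bigr).
\end{align*}
The restriction of $\nu_\theta$ to $[0,1)$ is the unit mass at $0$, and $\omega_\theta(\{0\})=\delta^mN/V_{k,n}$.

\begin{proposition}\label{prop:limit}
Consider a sequence of $\theta$-packings with $\theta\to0$ and $\theta^mN/V_{k,n}\to\lambda$. Along a subsequence, $\nu_\theta$ and $\omega_\theta$ converge vaguely to positive measures $\nu$ and $\omega$ of polynomial growth. The restriction of $\nu$ to $[0,1)$ is the unit mass at $0$, we have $\omega(\{0\})\geq\lambda$, and every radial Schwartz function $f$ on $\R^m$ satisfies
\begin{equation}\label{eq:parseval}
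\int f\dd\nu=\int\hat f\dd\omega.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:jacobi}, $s^M=\mu_M\sum_l\gamma_{M,l}h_lp_l(s)$. Hence
\begin{equation}\label{eq:finite}
\int(1-\delta^2r^2)^M\dd\nu_\theta(r)=\mu_M\sum_{l\geq0}\gamma_{M,l}h_lS_l.
\end{equation}
Lemma~\ref{lem:count} gives $\nu_\theta([0,R])\leq CR^m$ for $R\geq1$. Take $M=\lceil\pi^2R^2/\delta^2\rceil$ in \eqref{eq:finite}. The left-hand side is at most $\int e^{-r^2}\dd\nu_\theta\leq C$. By Lemma~\ref{lem:estimates}, $\mu_M\geq c\,\delta^mR^{-m}$, and $\gamma_{M,l}\geq c$ for $\delta l/\pi\leq R$. All terms on the right are nonnegative, so $\omega_\theta([0,R])\leq CR^m$.

These bounds give vaguely convergent subsequences whose limits have polynomial growth. The statement about $\nu$ on $[0,1)$ is clear. The inequality $\omega(\{0\})\geq\lambda$ holds because $\{0\}$ is compact.

Now fix $\tau>0$ and take $M=\lceil\pi\tau/\delta^2\rceil$. Then $(1-\delta^2r^2)^M\to e^{-\pi\tau r^2}$ locally uniformly, and the limit is an upper bound on the support of $\nu_\theta$. By Lemma~\ref{lem:estimates},
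\[
\mu_M\sim\frac{\delta^m}{V_{k,n}}\tau^{-m/2},\qquad\gamma_{M,l}=e^{-\pi\xi^2/\tau}+o(1)\quad\text{for }\xi=\delta l/\pi,
\]
uniformly for bounded $\xi$. The same lemma bounds $\gamma_{M,l}$ by a fixed Gaussian in $\xi$. The uniform growth bounds allow us to pass to the limit in \eqref{eq:finite}, and we obtain
\begin{equation}\label{eq:gauss}
\int e^{-\pi\tau r^2}\dd\nu(r)=\tau^{-m/2}\int e^{-\pi\xi^2/\tau}\dd\omega(\xi).
\end{equation}
By analytic continuation, this holds whenever $\operatorname{Re}\tau>0$. It is \eqref{eq:parseval} for $f(x)=e^{-\pi\tau|x|^2}$. These complex Gaussians span a dense subspace of the radial Schwartz space \cite[Lemma~2.2]{CKMRV2}, and both sides of \eqref{eq:parseval} are continuous on that space.
\end{proof}

\subsection{Proof of the upper bounds in Theorem \ref{thm:asymptotic}}

The bound $N_{k,n}(\theta)\leq C\theta^{-m}$ is in Lemma~\ref{lem:count}. Apply Proposition~\ref{prop:limit} to a sequence that realizes the limit superior in \eqref{eq:CE}. If $f$ is admissible, then
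\begin{equation}\label{eq:chain}
\lambda\hat f(0)\leq\int\hat f\dd\omega=f(0)+\int_{[1,\infty)}f\dd\nu\leq f(0),
\end{equation}
which proves \eqref{eq:CE}. For $m\in\{2,8,24\}$, Theorem~\ref{thm:magic} gives $\lambda\leq\lambda_m$.\qed

\section{Lower bounds for small angles}\label{sec:lower}

For general $(k,n)$ there is no Hopf family to draw from. We use instead the lattices with nonvanishing determinant that come from cyclic division algebras. The construction is standard in space--time coding; see Elia et al.\ \cite{Elia}. We give the real version that we need.

\begin{lemma}\label{lem:lattice}
There is a lattice $\Lambda$ of rank $m^2$ in $\R^{m\times m}$ such that $|\det X|\geq1$ for all nonzero $X\in\Lambda$.
\end{lemma}

\begin{proof}
Choose a prime $p\equiv1\pmod{2m}$ and a prime $q$ that is a primitive root modulo $p$. The subfield $L$ of degree $m$ of the $p$th cyclotomic field is totally real and cyclic, and $q$ is inert in it. Let $\phi$ generate its Galois group, and let $\mathfrak o$ be its ring of integers.

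For $a\in\mathfrak o$, put $D(a)=\operatorname{diag}(a,\phi a,\dots,\phi^{m-1}a)$. Define $U$ by $Ue_{i+1}=e_i$ for $i<m$ and $Ue_1=qe_m$. Then $UD(a)=D(\phi a)U$ and $U^m=qI$. The set
\[
\Lambda=\Bigl\{\sum_{j=0}^{m-1}D(a_j)U^j:a_j\in\mathfrak o\Bigr\}
\]
is a lattice of rank $m^2$, since the $m$ summands occupy disjoint sets of entries. Applying $\phi$ to the entries of $X\in\Lambda$ gives $UXU^{-1}$. So $\det X$ is fixed by $\phi$, and it is a rational integer.

Let $X\neq0$. If $a_0\notin q\mathfrak o$, then the reduction of $X$ over the field $\mathfrak o/q\mathfrak o$ is upper triangular with nonzero diagonal entries, so $\det X\neq0$. If $a_0\in q\mathfrak o$, then $X=X'U$, where $X'\in\Lambda$ has coefficients $(a_1,\dots,a_{m-1},a_0/q)$. Finitely many such steps lead to the first case.
\end{proof}

\subsection{Proof of the lower bounds in Theorem \ref{thm:asymptotic}}

We may assume that $\theta$ is small. Define $R$ by $(2R)^{-m}=\theta$. At least $cR^{m^2}\geq c\,\theta^{-m}$ matrices $X\in\Lambda$ have operator norm at most $R$. For each of them, let $A$ consist of the first $k$ columns of $X/R$, and let $P_A\subset\R^k\oplus\R^m$ be the graph of $A$.

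By Lemma~\ref{lem:lattice}, the difference of two distinct such matrices $X$ has smallest singular value at least $(2R)^{1-m}$. The corresponding matrices $A$ and $B$ thus satisfy $|(A-B)v|\geq2\theta|v|$. A unit vector $x=(v,Av)$ has $|v|\geq1/\sqrt2$. The map $(v,w)\mapsto w-Bv$ vanishes on $P_B$ and has norm at most $\sqrt2$. Therefore
\[
\dist(x,P_B)\geq|(A-B)v|/\sqrt2\geq\theta\geq\sin\theta,
\]
and the graphs form a $\theta$-packing.

Suppose now that $(k,n)$ is a Hopf pair and $m\in\{2,8,24\}$. Given $\varepsilon>0$, choose finitely many disjoint compact subsets of the base of the Hopf fibration, each a $(1+\varepsilon)$-bi-Lipschitz image of a Euclidean cube, with total volume at least $(1-\varepsilon)V_{k,n}$. In each cube, take the points of the triangular, $E_8$ or Leech lattice scaled to minimal distance $(1+\varepsilon)\theta$. For small $\theta$, the fibers over their images form a $\theta$-packing. Letting $\theta\to0$ and then $\varepsilon\to0$ gives $\liminf\theta^mN_{k,n}(\theta)\geq\lambda_mV_{k,n}$.\qed

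\section{An obstruction in codimension 24}\label{sec:gap}

We show that equality in \eqref{eq:chain} forces neighboring subspaces to be almost isoclinic, and then apply the Hurwitz--Radon theorem. The first step rests on the following lemma, in which $\sigma$ is the uniform probability measure on $S^{k-1}$ and $k\geq2$.

\begin{lemma}\label{lem:forms}
Let $T,\varepsilon>0$, and let $Y\subset\R$ be finite. There is $\eta>0$ with the following property. If a positive semidefinite quadratic form $g$ satisfies $\min g\leq T$ and $\max g-\min g\geq\varepsilon$ on $S^{k-1}$, then
\[
\sigma\{g\leq2T\}\leq2\,\sigma\{g\leq2T,\ \dist(g,Y)\geq\eta\}.
\]
\end{lemma}

\begin{proof}
Suppose that a sequence of forms $g$ violates the inequality, with $\eta\to0$. We may write $g=\sum_ia_ix_i^2$ with $a_1\leq\dots\leq a_k$. After passing to a subsequence, there is $p\geq1$ such that $a_i\to b_i<\infty$ for $i\leq p$ and $a_i\to\infty$ for $i>p$.

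Write $x=(\sqrt{1-|z|^2}\,u,z)$ with $u\in S^{p-1}$, and put $y_i=\sqrt{a_i}\,x_i$ for $i>p$. The set $\{g\leq2T\}$ lies in the region $\Omega=S^{p-1}\times\{|y|^2\leq2T\}$, on which $z\to0$ uniformly. Up to a constant factor, the density of $\sigma$ with respect to the product measure on $\Omega$ is $(1-|z|^2)^{(p-2)/2}$, which tends uniformly to $1$. Moreover, $g$ converges uniformly on $\Omega$ to
\[
g_\infty(u,y)=\sum_{i\leq p}b_iu_i^2+|y|^2.
\]
The set $\{g_\infty<2T\}$ has positive measure because $b_1\leq T$. Every level set of $g_\infty$ has measure zero. For $p<k$ this follows from Fubini's theorem, and for $p=k$ from $b_k-b_1\geq\varepsilon$. Hence the proportion of $\{g\leq2T\}$ on which $\dist(g,Y)<\eta$ tends to zero, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}

Here $m=24$ and $k>8=\rho(24)$. Suppose that the theorem is false. By \eqref{eq:CE}, there is a sequence as in Proposition~\ref{prop:limit} with $\lambda=\lambda_{24}$. For the function $f$ of Theorem~\ref{thm:magic}, equality holds throughout \eqref{eq:chain}. So $\nu$ is supported on the locally finite set
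\[
Z=\{0\}\cup\{r\geq1:f(r)=0\}.
\]
We will prove that
\begin{equation}\label{eq:growth}
\nu([0,R))\leq(2R+1)^{23}+1\qquad\text{for all }R\geq1.
\end{equation}
The left-hand side of \eqref{eq:gauss} is then $O(\tau^{-23/2})$ as $\tau\to0$, while the right-hand side is at least $\lambda_{24}\tau^{-12}$. This contradiction will finish the proof.

Fix $R\geq1$ and $\varepsilon>0$. Call a pair of indices $(j,j')$ \emph{good} if the principal angles between $P_j$ and $P_{j'}$ satisfy $\sin^2\theta_k-\sin^2\theta_1<\varepsilon\delta^2$, and \emph{bad} otherwise. Let $\mathbb P$ be the normalized $(k-1)$-dimensional volume on $\mathcal X=\bigcup_jS(P_j)$.

\smallskip
\emph{Step 1: bad pairs are rare.} Let $E$ be the set of points $y\in\mathcal X$ such that $y\in S(P_j)$ and $j'\in\mathcal N(y,3R)$ for some bad pair $(j,j')$. Put $T=9R^2$ and $Y=\{r^2:r\in Z\}\cap[0,2T]$. For each bad pair, consider the quadratic form $g(y)=\dist(y,P_{j'})^2/\delta^2$ on $P_j$. Either $\min g>T$, and the pair contributes nothing to $E$, or Lemma~\ref{lem:forms} applies. Summing over the pairs gives
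\[
\mathbb P(E)\leq2\nu_\theta(F),\qquad F=\{r\geq0:r^2\leq2T,\ \dist(r^2,Y)\geq\eta\}.
\]
The set $F$ is compact and disjoint from the support of $\nu$. Hence $\mathbb P(E)\to0$.

\smallskip
\emph{Step 2: most neighborhoods contain no bad pair.} Let $E'$ be the set of $x\in\mathcal X$ for which $\mathcal N(x,R)$ contains both indices of a bad pair $(j,j')$. For such an $x$, every $y\in S(P_j)$ with $|x-y|\leq2R\delta$ belongs to $E$. These points $y$ have volume at least $c(R\delta)^{k-1}$, because $S(P_j)$ passes within distance $\sqrt2R\delta$ of $x$. Conversely, Lemma~\ref{lem:count} shows that, for each $y$, the set $\{x\in\mathcal X:|x-y|\leq2R\delta\}$ has volume at most $CR^m(R\delta)^{k-1}$. By Fubini's theorem,
\[
\mathbb P(E')\leq CR^m\,\mathbb P(E)\longrightarrow0.
\]
The function $\#\mathcal N(x,R)$ is bounded by $CR^m$, and its mean is $\nu_\theta([0,R])$. Since $\liminf\nu_\theta([0,R])\geq\nu([0,R))$, for small $\theta$ there is a point $x\in\mathcal X\setminus E'$ with
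\[
\#\mathcal N(x,R)\geq\nu([0,R))-1.
\]

\smallskip
\emph{Step 3: the limit of a good neighborhood.} Choose such points $x$ along a sequence in which both $\varepsilon$ and $\theta$ tend to zero. After passing to a subsequence, relabeling and rotating, we may assume that $\mathcal N(x,R)=\{1,\dots,L\}$ with $L$ fixed, and that $x\in P_1=\R^k$.

For $j\leq L$ we have $\sin^2\theta_k(P_1,P_j)\leq(R^2+\varepsilon)\delta^2$. So $P_j$ is the graph of a map $\delta A_j\colon\R^k\to\R^m$ with $\|A_j\|\leq R+o(1)$, and $A_1=0$. For a unit vector $v\in\R^k$, the vector $(v,\delta A_jv)$ has length $1+O(\delta^2)$, and
\[
\dist\bigl((v,\delta A_jv),P_{j'}\bigr)=\delta\,|(A_j-A_{j'})v|\,\bigl(1+O(\delta^2)\bigr),
\]
with constants depending on $R$. Pass to a further subsequence along which each $A_j$ converges, and keep the same names for the limits. All pairs were good, and $\varepsilon\to0$. Therefore $|(A_j-A_{j'})v|$ is independent of the unit vector $v$, and it is at least $1$ for $j\neq j'$.

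Since $A_1=0$, polarization shows that $\langle A_jv,A_{j'}v\rangle$ is independent of $v$. It follows that $\langle Av,Bv\rangle$ defines an inner product on $W=\operatorname{span}\{A_1,\dots,A_L\}$ that does not depend on the unit vector $v$. In particular, $\dim W\leq24$.

Suppose that $W$ has an orthonormal basis $B_1,\dots,B_{24}$. Then the $24\times24$ matrix with columns $B_1v,\dots,B_{24}v$ is linear in $v\in\R^k$ and orthogonal for every unit $v$. By Theorem~\ref{thm:HR}(1), this forces $k\leq\rho(24)=8$. Hence $\dim W\leq23$.

The points $A_1,\dots,A_L$ have mutual distances at least $1$ and lie in the ball of radius $R$ in $W$. Comparing volumes gives $L\leq(2R+1)^{23}$. Together with Step~2, this proves \eqref{eq:growth}.\qed

\appendix

\section{Jacobi polynomials}\label{app}

For integers $M,l\geq0$, put
\[
\gamma_{M,l}=\prod_{i=0}^{l-1}\frac{M-i}{M+n/2+i}.
\]
This number is zero for $l>M$, positive for $l\leq M$, and nondecreasing in $M$.

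\begin{lemma}\label{lem:jacobi}
We have $\int s^Mp_l(s)\dd\beta(s)=\mu_M\gamma_{M,l}$.
\end{lemma}

\begin{proof}
By Rodrigues' formula, the product of $p_l$ and the density of $\beta$ is a multiple of the $l$th derivative of $s^{l+k/2-1}(1-s)^{l+m/2-1}$. Integrating by parts $l$ times shows that the integral equals
\[
a_l\,M(M-1)\cdots(M-l+1)\,\frac{\Gamma(M+k/2)}{\Gamma(M+n/2+l)}=a_l'\,\mu_M\gamma_{M,l},
\]
where $a_l$ and $a_l'$ do not depend on $M$. As $M\to\infty$, the probability measures $\mu_M^{-1}s^M\dd\beta$ concentrate at $1$, and $\gamma_{M,l}\to1$. Hence $a_l'=p_l(1)=1$.
\end{proof}

\begin{lemma}\label{lem:estimates}
As $M\to\infty$, we have $\mu_M\sim V_{k,n}^{-1}(\pi/M)^{m/2}$, and $\gamma_{M,l}=e^{-l^2/M}+o(1)$ uniformly for bounded $l/\sqrt M$. For all $M\geq1$,
\[
\gamma_{M,l}\leq e^{-l(l-1)/(2M)}\quad\text{for all }l,\qquad\gamma_{M,l}\geq c\quad\text{for }l\leq\sqrt M.
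\]
\end{lemma}

\begin{proof}
The first claim follows from Stirling's formula. For bounded $l/\sqrt M$, expanding the logarithm of each factor gives $\log\gamma_{M,l}=-l^2/M+O(M^{-1/2})$. This proves the second claim and, since $\gamma_{M,l}>0$ for $l\leq M$, also the lower bound. The upper bound follows by comparing the $i$th factor with $e^{-i/M}$.
\end{proof}

\end{document}
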